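\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{observation}[definition]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof that D-cubes Have Property L}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A generic linear complementarity problem with a symmetric positive definite
  matrix gives rise to a unique sink orientation of the hypercube, called a
  D-cube. Gao, G\"artner and Lamperski attached a directed graph, the L-graph,
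  to each cube vertex and proved that in a D-cube, none of these graphs has a
  directed cycle (property~L). Their proof combines a computation at one vertex
  with an induction through Schur complements. We obtain the full theorem from a
  single use of the fact that a convex quadratic function lies above its tangent
  planes. The argument is a few lines long and treats all vertices at once. It
  also shows that D-cubes satisfy an acyclicity condition that is strictly
  stronger than property~L.
\end{abstract}

\section{Introduction}
If the edges of the $n$-cube are directed so that each face contains exactly one
sink, the result is called a \emph{unique sink orientation} (USO). Stickney and
Watson~\cite{SW78} obtained such orientations from linear complementarity
problems (LCPs) with a P-matrix, and Szab\'o and Welzl~\cite{SW01} later studied
them in the abstract. When the matrix is symmetric and positive definite, the
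orientation is a \emph{D-cube}. This case is of particular interest because
linear programming reduces to finding the sink of a D-cube~\cite{GS06}.

\paragraph{D-cubes have property~L.}
Regard the cube vertices as subsets of $[n]=\{1,\ldots,n\}$. The \emph{L-graph}
of a vertex $V$ lives on the dimensions outside $V$; it has an arc from $i$ to
$j$ if the edges along dimension $j$ at $V$ and at $V\cup\{i\}$ point in opposite
directions. The main result of Gao, G\"artner and
Lamperski~\cite[Theorem~12]{GGL20} says that D-cubes have \emph{property~L}: no
L-graph contains a directed cycle.

Their proof, the only earlier one that we know of, has two stages. The first
deals with $V=\emptyset$~\cite[Lemma~13]{GGL20}. Given the LCP data $M=(m_{ij})$
and $\qq$, it computes edge directions by inverting a pivot matrix, uses the
unique sink condition on $2$-faces to deduce $m_{ii}q_j^2<m_{jj}q_i^2$ for each
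arc $(i,j)$, and multiplies these inequalities along paths. The second stage
reaches the other vertices by induction on $n$. It invokes a result of Stickney
and Watson to describe a facet by a pivoted LCP, and it checks that the matrix of
this LCP, a Schur complement of $M$, is again symmetric and positive definite.

\paragraph{D-cubes come from convex functions.}
It is classical that an LCP with symmetric positive definite $M$ expresses the
optimality conditions for minimizing
\begin{equation}\label{eq:f}
  f(\zz)=\tfrac12\,\zz^\top M\zz+\qq^\top\zz
\end{equation}
over the nonnegative orthant~\cite[Section~1.2]{CPS92}. From this point of view,
a cube vertex $V$ stands for the minimizer $\zz^V$ of $f$ among the vectors that
vanish outside $V$. G\"artner and Schurr~\cite{GS06} use such minimizers to build
USOs from strictly convex functions. We borrow this viewpoint, along with the
textbook tangent inequality for convex functions, which for~(\ref{eq:f}) is a
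one-line expansion.

\paragraph{Our contribution: the objective function sorts every L-graph.}
An arc $(i,j)$ at $V$ says precisely that $f$ has positive slope at
$\zz^{V\cup\{i\}}$ in the direction towards $\zz^{V\cup\{j\}}$. By convexity, $f$
is larger at the second point than at the first, so the arcs cannot close up to a
cycle. This is the whole proof. It needs no induction, pivot formula or Schur
complement, and it does not use the unique sink condition.

At $V=\emptyset$, we have $f(\zz^{\{i\}})=-q_i^2/(2m_{ii})$, so our comparison
turns into the inequality from~\cite{GGL20} quoted above. The new step is to read
that inequality as a comparison of objective values. In this form it can be
proved directly at every vertex.

Section~\ref{sec:L} collects the combinatorial definitions, and
Section~\ref{sec:D} defines D-cubes and gives the proof. Section~\ref{sec:prec}
is a supplement: it applies the same inequality to arbitrary pairs of vertices
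and arrives at a stronger property. Section~\ref{sec:outlook} closes with a
remark and two questions.

\section{Cube orientations and property~L}\label{sec:L}
Our terminology is that of~\cite{GGL20,SW01}, and $\oplus$ denotes symmetric
difference. The \emph{$n$-cube} has the subsets of $[n]$ as its vertices, with an
edge between $V$ and $V\oplus\{j\}$ for each $j\in[n]$. An \emph{$n$-cube
orientation} $\cO$ gives each edge one direction. Its \emph{outmap} $\phi$ assigns
to $V$ the set of all $j$ for which the edge is directed from $V$ to
$V\oplus\{j\}$. As an edge leaves exactly one of its two ends, the outmaps of
orientations are the maps $\phi:2^{[n]}\to2^{[n]}$ with
\begin{equation}\label{eq:edge}
  j\in\phi(V)\oplus\phi(V\oplus\{j\}),\qquad V\subseteq[n],\ j\in[n].
\end{equation}
A \emph{face} is the subgraph induced by an interval
$[U,W]=\{V:U\subseteq V\subseteq W\}$, where $U\subseteq W$. If each face has
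exactly one sink, $\cO$ is a USO.

\begin{definition}[\cite{GGL20}]\label{def:L}
  Let $\cO$ be an $n$-cube orientation with outmap $\phi$, and let
  $V\subseteq[n]$. The \emph{L-graph} $\cL_{\cO}(V)$ has vertex set
  $[n]\setminus V$, and its arcs are the pairs $(i,j)$, $i\neq j$, with
  \begin{equation}\label{eq:arc}
    j\in\phi(V)\oplus\phi(V\cup\{i\}).
  \end{equation}
  \emph{Property~L} means that no $\cL_{\cO}(V)$ contains a directed cycle.
\end{definition}

\section{D-cubes}\label{sec:D}
Fix a symmetric positive definite matrix $M\in\R^{n\times n}$ and a vector
$\qq\in\R^n$. For each $V\subseteq[n]$, there is exactly one pair
$\ww^V,\zz^V\in\R^n$ with
\begin{equation}\label{eq:basic}
  \ww^V=M\zz^V+\qq,\qquad w^V_k=0\ \text{ for }k\in V,\qquad
  z^V_k=0\ \text{ for }k\notin V.
\end{equation}
Indeed, the rows in $V$ form a linear system for the entries $z^V_k$, $k\in V$,
whose matrix $M_{V,V}$ is positive definite and thus invertible. We call $\qq$
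\emph{generic} if for all $V$, the vectors $\ww^V$ and $\zz^V$ have no zero
entries besides those required by~(\ref{eq:basic}).

\begin{definition}[\cite{GGL20}]\label{def:D}
  For generic $\qq$, the \emph{D-cube} of $M$ and $\qq$ is the $n$-cube
  orientation with outmap
  \begin{equation}\label{eq:outmap}
    \phi(V)=\{k\in V: z^V_k<0\}\cup\{k\in[n]\setminus V: w^V_k<0\}.
  \end{equation}
\end{definition}

In~\cite{GGL20}, being an orientation, and even a USO, is part of the definition
of a D-cube. Both are automatic~\cite{SW78}, and Section~\ref{sec:prec} reproves
this as a by-product. We now state the theorem of Gao, G\"artner and Lamperski,
together with an explicit ordering of each L-graph.

\begin{theorem}\label{thm:main}
  Let $\cO$ be the D-cube of $M$ and $\qq$, and let
  $f(\zz)=\frac12\zz^\top M\zz+\qq^\top\zz$. For every vertex $V$ and every arc
  $(i,j)$ of $\cL_{\cO}(V)$,
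  \[
    f(\zz^{V\cup\{i\}})<f(\zz^{V\cup\{j\}}).
  \]
  In particular, all D-cubes have property~L.
\end{theorem}

\begin{proof}
  Put $A=V\cup\{i\}$ and $B=V\cup\{j\}$, so that $B\setminus A=\{j\}$.
  By~(\ref{eq:arc}) and~(\ref{eq:edge}), both $\phi(A)$ and $\phi(B)$ differ from
  $\phi(V)$ in $j$. Hence they agree with each other in $j$, which
  by~(\ref{eq:outmap}) and genericity means that $w^A_jz^B_j>0$.

  As $M$ is symmetric and positive definite, all $\xx,\yy\in\R^n$ satisfy
  \begin{equation}\label{eq:tangent}
    f(\yy)-f(\xx)-(M\xx+\qq)^\top(\yy-\xx)
    =\tfrac12(\yy-\xx)^\top M(\yy-\xx)\geq0.
  \end{equation}
  Taking $\xx=\zz^A$, $\yy=\zz^B$ and using~(\ref{eq:basic}), which includes
  $(\ww^A)^\top\zz^A=0$, we get
  \begin{equation}\label{eq:key}
    f(\zz^B)-f(\zz^A)\ \geq\ (\ww^A)^\top(\zz^B-\zz^A)
    \ =\ \sum_{k\in B\setminus A}w^A_kz^B_k.
  \end{equation}
  The sum has the single term $w^A_jz^B_j>0$. Thus $f(\zz^{V\cup\{i\}})$, as a
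  function of $i$, strictly increases along arcs, and $\cL_{\cO}(V)$ is acyclic.
\end{proof}

\section{Precedence graphs}\label{sec:prec}
Inequality~(\ref{eq:key}) holds for any two vertices $A$ and $B$, and the outmap
determines the sign of each term in its sum. This suggests looking at all pairs
for which no term is negative.

\begin{definition}
  Let $\phi:2^{[n]}\to2^{[n]}$ be any map. For distinct $A,B\subseteq[n]$, write
  $A\prec B$ if
  \[
    (\phi(A)\oplus\phi(B))\cap(B\setminus A)=\emptyset.
  \]
  The \emph{precedence graph} of $\phi$ has vertex set $2^{[n]}$ and an arc
  $(A,B)$ whenever $A\prec B$.
\end{definition}

The definition is modeled on condition~(\ref{eq:SW}) below, due to Szab\'o and
Welzl, and is similar in spirit to the ``locally smaller'' relation of violator
spaces~\cite{GMRS08}. If $\phi$ is the outmap of an orientation $\cO$, then
by~(\ref{eq:edge}) and~(\ref{eq:arc}), the pair $(i,j)$ is an arc of
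$\cL_{\cO}(V)$ exactly when $V\cup\{i\}\prec V\cup\{j\}$. So the precedence graph
contains a copy of every L-graph, and its acyclicity implies property~L.

\begin{theorem}\label{thm:prec}
  Let $M$ be symmetric positive definite and $\qq$ generic. Then the map $\phi$
  in~(\ref{eq:outmap}) has an acyclic precedence graph.
\end{theorem}

\begin{proof}
  Let $A\prec B$. Then the sum in~(\ref{eq:key}) is nonnegative. By genericity,
  $\zz^A$ and $\zz^B$ have supports $A$ and $B$, so they are distinct, and the
  inequalities in~(\ref{eq:tangent}) and~(\ref{eq:key}) are strict. Hence
  $f(\zz^A)<f(\zz^B)$.
\end{proof}

\paragraph{D-cubes are USOs.}
The last proof did not assume that $\phi$ comes from an orientation. Since it
excludes $A\prec B\prec A$, we obtain
\begin{equation}\label{eq:SW}
  (\phi(A)\oplus\phi(B))\cap(A\oplus B)\neq\emptyset
  \qquad\text{for all }A\neq B.
\end{equation}
This is the USO criterion of Szab\'o and Welzl~\cite[Lemma~2.3]{SW01}, and we
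recall why it suffices. For neighbors $A$ and $B$, it is~(\ref{eq:edge}), so
$\phi$ is the outmap of an orientation. On a face $[U,W]$, it says that
$V\mapsto\phi(V)\cap(W\setminus U)$ is injective, hence a bijection onto
$2^{W\setminus U}$. Exactly one vertex is therefore mapped to $\emptyset$, and
this is the unique sink of the face.

\paragraph{A strictly stronger property.}
Already in dimension $4$, Theorem~\ref{thm:prec} rules out a USO whose L-graphs
are all acyclic.

\begin{observation}
  There is a $4$-cube USO with property~L whose precedence graph has a directed
  cycle.
\end{observation}

\begin{proof}
  Read dimensions modulo $4$. Direct every edge towards its smaller end, except
  for the four edges from $\{k,k+1\}$ to $\{k,k+1,k+2\}$. The outmap is
  \[
    \phi(\{k,k+1\})=\{k,k+1,k+2\},\qquad
    \phi(\{k,k+1,k+2\})=\{k,k+1\},\qquad k\in[4],
  \]
  and $\phi(V)=V$ for all other $V$. The four exceptional edges are disjoint, and
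  reversing a matching in the all-downward orientation always gives a
  USO~\cite{Mat06}.

  An L-graph can only have arcs if $|V|\leq2$, so up to cyclic shifts, there are
  four cases. The L-graphs of $\emptyset$ and $\{1,3\}$ have no arcs, that of
  $\{1\}$ is the path $4\to2\to3$, and that of $\{1,2\}$ has the single arc
  $(4,3)$. Property~L follows. On the other hand, $k+2$ lies in both
  $\phi(\{k,k+1\})$ and $\phi(\{k+1,k+2\})$, which yields
  \[
    \{1,2\}\prec\{2,3\}\prec\{3,4\}\prec\{1,4\}\prec\{1,2\}.\qedhere
  \]
\end{proof}

\section{Outlook}\label{sec:outlook}
The proofs use the quadratic form of $f$ only through the tangent inequality. Let
$f$ be any differentiable strictly convex function that attains a minimum at some
$\zz^V$ on each subspace $\{\zz: z_k=0\text{ for }k\notin V\}$, in the spirit
of~\cite{GS06}, and put $\ww^V=\nabla f(\zz^V)$. These vectors have the zeros
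listed in~(\ref{eq:basic}). If they have no others, then~(\ref{eq:key}) holds
strictly for $A\neq B$, and Theorems~\ref{thm:main} and~\ref{thm:prec} carry over
with the same proofs.

Gao, G\"artner and Lamperski ask whether property~L helps in finding the sink.
The same can be asked about an acyclic precedence graph, which offers more to
work with, since it also relates vertices that are far apart. It would also be
interesting to know what fraction of the USOs with property~L have an acyclic
precedence graph.

\begin{thebibliography}{9}

\bibitem{CPS92}
R.~W. Cottle, J.-S. Pang, and R.~E. Stone.
\newblock {\em The Linear Complementarity Problem}.
\newblock Academic Press, 1992.

\bibitem{GGL20}
Y.~Gao, B.~G\"artner, and J.~Lamperski.
\newblock A new combinatorial property of geometric unique sink orientations.
\newblock arXiv:2008.08992, 2020.

\bibitem{GMRS08}
B.~G\"artner, J.~Matou\v{s}ek, L.~R\"ust, and P.~\v{S}kovro\v{n}.
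\newblock Violator spaces: structure and algorithms.
\newblock {\em Discrete Applied Mathematics}, 156(11):2124--2141, 2008.

\bibitem{GS06}
B.~G\"artner and I.~Schurr.
\newblock Linear programming and unique sink orientations.
\newblock In {\em Proc.\ 17th ACM-SIAM Symposium on Discrete Algorithms (SODA)},
  pages 749--757, 2006.

\bibitem{Mat06}
J.~Matou\v{s}ek.
\newblock The number of unique-sink orientations of the hypercube.
\newblock {\em Combinatorica}, 26(1):91--99, 2006.

\bibitem{SW78}
A.~Stickney and L.~Watson.
\newblock Digraph models of Bard-type algorithms for the linear complementarity
  problem.
\newblock {\em Mathematics of Operations Research}, 3(4):322--333, 1978.

\bibitem{SW01}
T.~Szab\'o and E.~Welzl.
\newblock Unique sink orientations of cubes.
\newblock In {\em Proc.\ 42nd IEEE Symposium on Foundations of Computer Science
  (FOCS)}, pages 547--555, 2001.

\end{thebibliography}

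\end{document}
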